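\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\cV}{{\cal V}}
\begin{document}

\title{Form--Factor Independent Bounds on the Weak--Magnetic Moment
Induced by Excited Leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the one--loop magnetic and weak--magnetic moments, $a^\gamma$
and $a^Z$, induced by spin--$\frac12$ excited leptons in an arbitrary
gauge representation, with an arbitrary gauge--covariant transition form
factor. The result is finite and reduces to one--dimensional integrals.
For the usual doublet with equal weight factors, anomalous magnetic moment
$k$, and form factors $0\le h\le h_K\le 1$, we prove that
$0.42<a^Z/a^\gamma<0.70$ for all $k\ge-8/3$, and that no bound on this
ratio extends to any smaller $k$. This removes the cancellation near
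$k=-1.7$ which, in dimensional regularization, allowed
$|a^Z_\tau|\sim10^{-4}$. For universal couplings, the present value of
$g_\mu-2$ gives $a^Z_\tau<3.3\times10^{-7}$. For singlets and triplets we
find $a^Z=-\tan\theta_W\,a^\gamma$, and the triplet contribution to $g-2$
is negative for all $k\ge-2$.
\end{abstract}

\maketitle

The standard model (SM) takes the number of fermion families and their
masses as input. One possible origin of this structure is that the leptons
are bound states of a dynamics with a scale $\Lambda$, in which case they
should have excitations. In the absence of a complete theory, these are
described by an $SU(2)\times U(1)$ invariant effective Lagrangian with
magnetic transition couplings \cite{lag}, on which the collider searches
are also based \cite{cms}. For spin $\frac12$, such couplings exist for
four multiplets, with weak isospin $0$, $\frac12$, $1$ and $\frac32$
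\cite{ps}.

Excited states can also be detected through their virtual effects. Their
contribution to $g-2$ has been studied in
Refs.~\cite{bd,renard,mery,rakshit}. Gonzalez--Garcia and Novaes
\cite{gn} extended the doublet calculation to the weak--magnetic moment
$a^Z$, and allowed the excited lepton an anomalous magnetic moment $k$.
They found that, for universal couplings, $g_\mu-2$ rules out an
observable $a^Z_\tau$ except in a narrow band around $k\simeq-1.7$. In
that band $a^\gamma$ cancels and $|a^Z_\tau|$ can reach $10^{-4}$. Their
formulas remain in use \cite{criado}, and have been adapted to triplets
\cite{rehman}.

The loops involved diverge quadratically. In Ref.~\cite{gn} the poles in
two and four dimensions are traded for $\Lambda^2$ and $\ln\Lambda^2$
\cite{hisz}, and $\Lambda$ is set equal to the excited mass $M$. The
logarithms then vanish, and what is left depends on the prescription.
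References~\cite{renard,rakshit} use instead a transition form factor, as
is natural for a bound state, but they fix its shape and treat only the
photon moment.

In this work we leave the form factor arbitrary and include it in a
gauge--invariant way. We obtain one finite formula for $a^\gamma$ and
$a^Z$ that covers every multiplet. We then derive bounds on their ratio
that do not depend on the shape or the scale of the form factor, nor on
$M$, $\Lambda$ or the overall coupling strength. They show that the band
of Ref.~\cite{gn} does not occur for any form factor in the class
considered, and they determine how negative $k$ must be for such a
cancellation to be possible.

Let $\psi$ be a light chiral multiplet, either the left--handed doublet or
the right--handed charged lepton. Let $\chi$ be its partner in the Yukawa
term $-y\bar\psi H\chi+\text{h.c.}$, where $H$ is the Higgs doublet or its
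conjugate. We write $D_\mu=\partial_\mu-it^aV^a_\mu$, with the gauge
couplings included in the generators. These are $t^a$ for $\psi$ and
$t^a_\Psi$ for the excited Dirac multiplet $\Psi$. We add to the SM
\begin{equation}
{\cal L}=\bar\Psi\Big(i\slashed D-M
+\tfrac12K^a\sigma^{\mu\nu}\hat V^a_{\mu\nu}[h_K]\Big)\Psi
+\Big(\tfrac12\bar\Psi\,\sigma^{\mu\nu}C^a\hat V^a_{\mu\nu}[h]\,\psi
+\text{h.c.}\Big),
\label{lag}
\end{equation}
where $C^a$ and the hermitian $K^a$ are invariant tensors. As in
Ref.~\cite{gn}, there is no tree--level mixing of $\Psi$ with the light
leptons, and no bare dipole operator for the latter.

The form factors enter through covariant derivatives, in the spirit of
Ref.~\cite{slavnov}:
\begin{equation}
\hat V_{\mu\nu}[h]=V_{\mu\nu}+D_\mu X_\nu-D_\nu X_\mu ,\qquad
X_\mu=\left[\frac{1-h(-\Delta/M^2)}{\Delta}\right]_\mu^{\ \nu}
D^\rho V_{\rho\nu} .
\label{ff}
\end{equation}
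Here $\Delta_{\mu\nu}=-D^2g_{\mu\nu}+2i\,t^c_AV^c_{\mu\nu}$, and $t_A^c$
are the adjoint generators. For a single boson of momentum $q$,
Eq.~(\ref{ff}) multiplies the field strength by $h(x)$, with
$x=-q^2/M^2$. We take $h$ and $h_K$ real and smooth, with
$h(0)=h_K(0)=1$, $h_K$ bounded, and $h$ and its derivatives falling at
least as $x^{-2}$. The local doublet Lagrangian of Ref.~\cite{gn}
corresponds to $h=h_K=1$ and
\begin{equation}
C^a=\frac{f_a}{\Lambda}\,t^a,\qquad K^a=\frac{\kappa_a}{2\Lambda}\,t^a ,
\label{doublet}
\end{equation}
where $f_a=f_1,f_2$ and $\kappa_a=\kappa_1,\kappa_2$ for $U(1)$ and
$SU(2)$.

The moments of a charged lepton $\ell$ of mass $m$ are defined by
\begin{equation}
{\cal L}_{\text{dip}}=-\frac{e}{4m}\,\bar\ell\,\sigma^{\mu\nu}
\left(a^\gamma A_{\mu\nu}+a^ZZ_{\mu\nu}\right)\ell ,
\label{def}
\end{equation}
with $W^3=s_WA+c_WZ$, and $s_W,c_W,t_W$ the sine, cosine and tangent of
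$\theta_W$. All our statements refer to the one--loop term of order $m^2$,
at leading power in the ratio of $M_Z$ to $M$ and to the scale of the form
factors. At this order the moments do not depend on the momentum of the
external boson, so $a^Z$ is also the value on the $Z$ peak.

We show in Appendix~\ref{app:loop} that the loops generate the operator
$y\,\bar\psi B^c\sigma^{\mu\nu}V^c_{\mu\nu}H\chi+\text{h.c.}$, with
\begin{equation}
16\pi^2B^c=C^{c\dagger}\big(N_0\,t^b_\Psi+2MN_1K^b\big)C^b
-R_0\,C^{b\dagger}C^bt^c-2MR_1\,C^{b\dagger}K^cC^b+\Phi_0A^c ,
\label{master}
\end{equation}
where $A^c=C^{b\dagger}C^bt^c-C^{b\dagger}t^c_\Psi C^b$. The coefficients
are defined, with $u=x/(1+x)$, by
\begin{align}
N&\equiv N_0+kN_1=\int_0^\infty\!dx\,h\,n, &
n&=2+u^2+\tfrac38\,k\,h_Ku(2+u),\nonumber\\
R&\equiv R_0+kR_1=\int_0^\infty\!dx\,h\,r, &
r&=\tfrac14\,h\,u^2(1-u)(5+k-3u),\label{NRP}\\
\Phi&\equiv\Phi_0+kR_1=\int_0^\infty\!dx\,h\,\phi, &
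\phi&=\tfrac14(1-u)\big[(2-u)(3hu-1)+k\,hu^2\big].\nonumber
\end{align}
Equation~(\ref{master}) holds for any gauge group and any representations.
In Appendix~\ref{app:dr} we check that our integrands, evaluated with the
prescription of Ref.~\cite{gn}, reproduce both moments found there.

From now on we take real couplings and $2MK^a=k\,t^a_\Psi$. For the
doublet this means $k=\kappa_1M/\Lambda=\kappa_2M/\Lambda$, which is the
$k$ of Ref.~\cite{gn} when $\Lambda=M$. Writing $C^{b\dagger}C^b=w>0$, we
have
\begin{equation}
16\pi^2B^c=N\,C^{c\dagger}t^b_\Psi C^b-R\,w\,t^c+\Phi A^c .
\label{short}
\end{equation}
By Schur's lemma, the first term is absent unless $\Psi$ and $\psi$ have
the same quantum numbers.

The singlet and the triplet couple to the right--handed lepton, which has
no isospin. Only the hypercharge dipole is then generated, $A^c=0$, and
\begin{equation}
a^\gamma_{I=0}=\frac{m^2w}{4\pi^2}\,(N-R),\qquad
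a^\gamma_{I=1}=-\frac{m^2w}{4\pi^2}\,R,\qquad
a^Z=-t_W\,a^\gamma .
\label{right}
\end{equation}
The last relation holds for all couplings and form factors. Since $R>0$
for $k\ge-2$, whatever $h$ is, the triplet lowers $g-2$. In
Ref.~\cite{rehman} triplets were used to account for a positive shift. The
expression given there retains terms of order $\Lambda^2/M^2$ from the
reducible diagrams, but these must cancel in the sum, because a triplet
does not mix with a singlet.

The doublet and the quartet couple to the left--handed leptons. We put
$B^c=b_1t^c$ for $U(1)$ and $B^c=b_2t^c$ for $SU(2)$, so that
\begin{equation}
a^\gamma=2m^2(b_1+b_2),\qquad a^Z=2m^2\big(b_2/t_W-b_1t_W\big).
\label{left}
\end{equation}
For an $SU(2)$ transition to isospin $I$, the $SU(2)$ components of
$C^{b\dagger}t^c_\Psi C^b$ are $\frac23[I(I+1)-\frac54]\,C^{b\dagger}C^bt^c$.
Equation~(\ref{short}) therefore gives
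\begin{align}
I=\tfrac12:&& 16\pi^2b_1&=\omega_1N-wR, &
16\pi^2b_2&=\omega_2N-wR+\tfrac43w_2\Phi, \label{b:doublet}\\
I=\tfrac32:&& 16\pi^2b_1&=-wR, &
16\pi^2b_2&=-wR-\tfrac23w\Phi . \label{b:quartet}
\end{align}
For the doublet, $w=w_1+w_2$ and
\[
w_1=\frac{f_1^2g'^2}{4\Lambda^2},\qquad
w_2=\frac{3f_2^2g^2}{4\Lambda^2},\qquad
\omega_i=\frac{f_i\,(f_1g'^2+3f_2g^2)}{4\Lambda^2}.
\]

We now extract what is independent of the form factors. Suppose that
\begin{equation}
0\le h(x)\le h_K(x)\le1\quad\text{for }x\ge0,\qquad k\ge-\tfrac83 .
\label{hyp}
\end{equation}
This includes a common dipole or Gaussian form factor of any scale, and
also a pointlike $K$ coupling. We prove in Appendix~\ref{app:ineq} that
\begin{equation}
N>0,\qquad |R|\le\frac{N}{12},\qquad
-\frac{N-R}{4}\le\Phi\le\frac{N-R}{13}.
\label{ineq}
\end{equation}

Consider first the doublet with $f_1=f_2\neq0$, the case analysed in
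Ref.~\cite{gn}. Then $\omega_i=w$, so that $b_1>0$ and
\[
\frac{b_2-b_1}{b_1}=\frac{4}{3+t_W^2}\,\frac{\Phi}{N-R},\qquad
\frac{a^Z}{a^\gamma}=\cot2\theta_W+\frac{1}{\sin2\theta_W}\,
\frac{b_2-b_1}{b_2+b_1}.
\]
It follows from Eq.~(\ref{ineq}) that $a^\gamma>0$ and
\begin{equation}
-\frac{1}{5+2t_W^2}\;\le\;\sin2\theta_W\,\frac{a^Z}{a^\gamma}-\cos2\theta_W
\;\le\;\frac{2}{41+13t_W^2}.
\label{band}
\end{equation}
For $s_W^2=0.231$ this gives our main result,
\begin{equation}
0.42<a^Z/a^\gamma<0.70 .
\label{bandnum}
\end{equation}
The lower end of Eq.~(\ref{band}) is approached by form factors
concentrated at $x\ll1$. The prescription of Ref.~\cite{gn} gives instead
$a^Z/a^\gamma=0.11$ at $k=0$, and an infinite ratio at $k\simeq-1.7$.
Neither value can be obtained with form factors obeying Eq.~(\ref{hyp}).

The threshold $-8/3$ is optimal. For each smaller $k$, we construct in
Appendix~\ref{app:ineq} a form factor $h=h_K$, between zero and one, for
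which $a^\gamma=0$ and $a^Z\neq0$. For a typical shape the zero lies much
further away. With $h=h_K=(1+x)^{-2}$, for instance,
\[
N=\frac73+\frac{3k}{40},\qquad R=\frac{13}{840}+\frac{k}{240},\qquad
\Phi=\frac{k-35}{240},
\]
so that $a^Z/a^\gamma=0.59$ at $k=0$, and $a^\gamma$ vanishes only at
$k\simeq-30$.

A bound also holds for unequal weight factors, provided $f_1f_2\ge0$. In
this case $\omega_i\ge w_i$, and hence
$\Omega\equiv\omega_1+\omega_2\ge w$. Equation~(\ref{ineq}) implies
$\frac43\Phi\ge-\frac{13}{36}N$, and therefore
\[
16\pi^2(b_1+b_2)\ge\tfrac{17}{36}\,\Omega N,\qquad
16\pi^2b_i\ge-\tfrac1{12}\,\Omega N .
\]
Again $a^\gamma>0$. Since $b_i/(b_1+b_2)\ge-3/17$, Eq.~(\ref{left}) yields
\begin{equation}
-t_W-\frac{3}{17s_Wc_W}\le\frac{a^Z}{a^\gamma}\le
\frac{1}{t_W}+\frac{3}{17s_Wc_W},
\label{wide}
\end{equation}
that is, $-0.97<a^Z/a^\gamma<2.25$. Contributions of different multiplets
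add if there are no transitions among them. Equations~(\ref{band}) and
(\ref{wide}) thus extend to any number of doublets, each obeying the
corresponding hypotheses with its own mass, couplings and form factors.

We next apply these results to the $\tau$ lepton. If the excited sector is
the same for all generations, then
$a^\gamma_\tau=(m_\tau/m_\mu)^2\,\delta a_\mu\simeq283\,\delta a_\mu$. The
measurement of $g_\mu-2$ \cite{fnal} and the SM prediction \cite{wp25}
differ by $\delta a_\mu=(38\pm63)\times10^{-11}$. At two standard
deviations we obtain
\begin{equation}
\begin{array}{ll}
0<a^Z_\tau<3.3\times10^{-7}\qquad &
\text{doublet, }f_1=f_2,\text{ under Eq.~(\ref{hyp})},\\
|a^Z_\tau|<1.1\times10^{-6} &
\text{doublet, }f_1f_2\ge0,\text{ under Eq.~(\ref{hyp})},\\
|a^Z_\tau|<2.6\times10^{-7} &
\text{singlet or triplet, any }k,\ h,\ h_K .
\end{array}
\label{tau}
\end{equation}
All three limits lie below the SM contribution, whose real part has
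magnitude $2.1\times10^{-6}$ \cite{berna,kosnik}. The gain does not come
only from the newer data. With the input used in Ref.~\cite{gn},
$|\delta a_\mu|<8\times10^{-9}$, Eq.~(\ref{band}) already gives
$a^Z_\tau<1.6\times10^{-6}$, sixty times less than the value allowed
there. Two--loop logarithms, which we have not included, are expected to
change these numbers at the ten percent level.

For $k<-8/3$, and for the quartet, $a^\gamma$ can vanish, but a weaker
statement survives. For the doublet with $f_1=f_2$ and for the quartet,
Eqs.~(\ref{left})--(\ref{b:quartet}) give the sum rule
\begin{equation}
a^Z-\cot2\theta_W\,a^\gamma=\frac{m^2\,\xi\,\Phi}{16\pi^2s_Wc_W},\qquad
\xi_{I=1/2}=\tfrac43w_2,\quad\xi_{I=3/2}=-\tfrac23w .
\label{sum}
\end{equation}
The integral $N$, which contains the quadratic sensitivity to the form
factor scale, has dropped out. So would the tree--level effect of a Yukawa
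coupling $\bar\Psi H\chi$, since it shifts $B^c$ by a multiple of
$C^{c\dagger}$. The width of $\Psi$ into gauge bosons is
$\Gamma=wM^3/16\pi$ for the doublet and half of this for the quartet. For
$0\le h\le1$ one has $|\phi|\le\frac14(2+|k|)(1-u)$. Hence, for all $k$,
\begin{equation}
\big|a^Z-\cot2\theta_W\,a^\gamma\big|\le
\frac{2+|k|}{3\pi s_Wc_W}\,\frac{m^2}{M^2}\,\frac{\Gamma}{M}
\int_0^\infty\!\frac{h\,dx}{1+x}.
\label{width}
\end{equation}
For the $\tau$ and $M=1$ TeV, the factor in front of the integral is
$8\times10^{-7}(2+|k|)\,\Gamma/M$. We claim no bound for a doublet with
$f_1f_2<0$, where $\Omega$ can vanish. We have also not considered form
factors that depend on the virtuality of the fermions.

To conclude, we have obtained the one--loop electroweak dipole moments
induced by any spin--$\frac12$ excited multiplet, in a finite and
gauge--invariant form and for an arbitrary transition form factor. For the
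usual doublet, $a^Z$ lies in a narrow range fixed by $a^\gamma$ whenever
$k\ge-8/3$ and the form factors obey Eq.~(\ref{hyp}). The cancellation
that left room for a large $a^Z_\tau$ near $k=-1.7$ is thus a feature of
the regularization in which it was found. Under the conditions of
Eq.~(\ref{tau}), universal excited leptons cannot contribute to $a^Z_\tau$
as much as the SM does.

\appendix
\section{Evaluation of the One--Loop Diagrams}
\label{app:loop}

We use the background field method \cite{bfm} and keep the dimension $d$
arbitrary until the end. Let $P_\mu=iD_\mu$, so that
$[P_\mu,P_\nu]=i\cV_{\mu\nu}$, where $\cV=t^cV^c$ in the representation
acted upon. We abbreviate $\sigma^{\mu\nu}V_{\mu\nu}$ by $\sigma V$.
Invariance of the transition coupling reads
$t^c_\Psi C^b-C^bt^c=C^a(t^c_A)_{ab}$. Together with the antisymmetry of
the structure constants, it implies
\begin{equation}
t^b_\Psi C^b=C^bt^b,\qquad C^{a\dagger}C^b(t^c_A)_{ab}=A^c,\qquad
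t^bC^{c\dagger}C^b=C^{c\dagger}t^b_\Psi C^b-A^c .
\label{group}
\end{equation}

Tree--level exchange of $\Psi$ produces only operators of dimension eight
or more. The dimension--six terms therefore follow by expanding the loop
integrals in the external momenta, with massless SM fields. Those bilinear
in $\psi$ and free of $H$ are
\[
\bar\psi\slashed P^3\psi,\qquad
\bar\psi B^c\sigma V^c\slashed P\psi+\text{h.c.},\qquad
\bar\psi\gamma^\mu\psi\,D^\nu V_{\nu\mu}.
\]
On using the equations of motion \cite{eom}, the first and the third
contain no dipole. The second becomes the operator quoted above
Eq.~(\ref{master}), because $\slashed P\psi=yH\chi$. We may thus take $V$
covariantly constant and work to first order in it.

In this background $\Delta_{\mu\nu}P^\nu=P_\mu P^2$. The propagator of the
quantum gauge field $a$ is $-i\Delta^{-1}$ plus a longitudinal part. The
term of $\hat V$ linear in $a$ is $D_\mu(ha)_\nu-D_\nu(ha)_\mu$ plus the
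covariant curl of a gradient. These extra pieces do not contribute. Each
is of first order in $V$ at a magnetic vertex, and then multiplies either
a second factor of $V$ or $\sigma^{\mu\nu}q_\mu q_\nu=0$. The result is
therefore independent of the gauge parameter.

The kernel of a function of $P$ is a straight Wilson line times the
Fourier transform of its Weyl symbol. Symbols multiply as
$f\star g=fg+\frac i2\cV_{\mu\nu}\,\partial^\mu f\,\partial^\nu g$, and
the Wilson lines of $\Psi$ and $a$ combine into that of $\psi$. We denote
by $p$ the external momentum, by $q$ that of the boson, and put
\begin{gather*}
l=p-q,\qquad z=q^2,\qquad D=z-M^2,\qquad D_l=l^2-M^2,\\
G=\frac{h^2}{z},\qquad G_1=\frac hz,\qquad G_K=\frac{hh_K}{z},\qquad
\av{\cdots}=i\!\int\!\frac{d^dq}{(2\pi)^d}\cdots .
\end{gather*}
Angular averages replace $q^\mu q^\nu$ by $zg^{\mu\nu}/d$, and
$(q\cdot p)^3q^\mu$ by $3z^2p^2p^\mu/[d(d+2)]$. We also use
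$\sigma^{\mu\nu}q_\mu=i(\slashed q\gamma^\nu-q^\nu)$ and
\begin{equation}
\Gamma(a,b;W)\equiv\sigma^{\mu\nu}a_\mu W\sigma^\rho{}_\nu b_\rho
=\slashed a\gamma^\nu W\gamma_\nu\slashed b-\slashed a\slashed bW
-W\slashed a\slashed b+(a\cdot b)W .
\label{Gamma}
\end{equation}

Each diagram has two transition vertices, and at first order in $V$ at
least one of them emits the quantum gauge line. A line closed on a single
vertex vanishes at $V=0$ by Lorentz invariance. There remain three
classes, according to where the line ends.

{\it (1) The line ends on the other transition vertex.} The contribution
to the Lagrangian is $\bar\psi\Sigma_1\psi$, with
$\Sigma_1=\av{C^{a\dagger}\sigma^{\mu\nu}S\,\sigma^{\rho\sigma}C^b
X^{ab}_{\mu\nu\rho\sigma}}$. Here $S$ is the part of the $\Psi$ propagator
odd in the Dirac matrices, and $X$ is the symbol of
$P_\mu G(\Delta)_{\nu\sigma}P_\rho$:
\begin{align*}
S&=\frac{\slashed l}{D_l}-\frac{\{\slashed l,\sigma{\cal M}\}}{4D_l^2},
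\qquad {\cal M}=(t^c_\Psi+2MK^c)V^c,\\
X_{\mu\nu\rho\sigma}&=g_{\nu\sigma}\Big[q_\mu q_\rho G
+\tfrac i2\cV_{\mu\rho}G+iG'(v_\mu q_\rho-q_\mu v_\rho)\Big]
+2iq_\mu q_\rho\cV_{\nu\sigma}G',
\end{align*}
where $v_\mu=\cV_{\mu\nu}q^\nu$ and $G'=dG/dz$.

The term without $V$ has the numerator
\[
\Gamma(q,q;\slashed l)=(d-3)z\slashed p-2(d-2)(q\cdot p)\slashed q
+(d-1)z\slashed q .
\]
Expanding $1/D_l$, its part cubic in $p$ is
$\alpha\,C^{b\dagger}C^b\,p^2\slashed p$, with
\begin{equation}
\alpha=\frac{d-1}{d}\av{G\left[-\frac{(d-4)z}{D^2}
-\frac{32z^2}{(d+2)D^3}+\frac{24z^3}{(d+2)D^4}\right]}.
\label{alpha}
\end{equation}
Since $p^2\slashed p$ is the symbol of
$\slashed P^3-\frac14\{\slashed P,\sigma\cV\}$, this adds
$-\frac14\alpha\,C^{b\dagger}C^bt^c$ to $B^c$.

For the magnetic term of $S$, set $W(l)=\{\slashed l,\sigma{\cal M}\}$.
One has $\Gamma(q,q;W)=(6-d)\slashed qW\slashed q-zW$ and
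$\slashed qW(q)\slashed q=zW(q)$, while $\slashed qW(p)\slashed q$
averages to $(6-d)zW(p)/d$. The part linear in $p$ adds
$\beta_MC^{b\dagger}(t^c_\Psi+2MK^c)C^b$ to $B^c$, with
\begin{equation}
\beta_M=-\frac{1}{4d}\av{G\left[\frac{(d-4)(d-9)z}{D^2}
-\frac{4(5-d)z^2}{D^3}\right]}.
\label{betaM}
\end{equation}

The three terms of $X$ linear in $\cV$, contracted with
$\sigma^{\mu\nu}\slashed l\sigma^{\rho\sigma}$, give in turn
\[
\tfrac14(d-4)G\{\sigma\cV,\slashed l\},\qquad 2(d-4)G'U,\qquad
G'\big[z\{\sigma\cV,\slashed l\}-2(q\cdot l)\{\sigma\cV,\slashed q\}-4U\big].
\]
Here $U=i\gamma^{\mu\nu\rho}v_\mu q_\nu p_\rho$, with $\gamma^{\mu\nu\rho}$
the antisymmetrized product, and $U$ averages to
$z\{\sigma\cV,\slashed p\}/2d$. Dividing by $D_l$ and using
Eq.~(\ref{group}), these terms add $\beta_AA^c$ to $B^c$, with
\begin{equation}
\beta_A=\av{\frac{d-4}{4}\,G\left(\frac1D-\frac{2z}{dD^2}\right)
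+\frac2d\,G'\left(\frac{(d-4)z}{D}+\frac{z^2}{D^2}\right)}.
\label{betaA}
\end{equation}

{\it (2) The other vertex carries the background field, and the line ends
on a light field beyond it.} If that field is $\psi$,
\[
\Sigma_2=-\tfrac12t^bC^{c\dagger}C^b
\av{\frac{G_1}{l^2D_l}\,\gamma^\nu Y(\gamma_\nu\slashed q-q_\nu)},\qquad
Y=\slashed l\,\sigma V^c\,\slashed l ,
\]
plus the hermitian conjugate. From $\gamma^\nu Y\gamma_\nu=(d-4)Y$, the
numerator is $(d-4)Y\slashed q-\slashed qY$. Its expansion gives
$\Sigma_2=t^bC^{c\dagger}C^b(\beta_\psi\,\sigma V^c\slashed p
+\beta'_\psi\,\slashed p\,\sigma V^c)$, with
\begin{equation}
\beta_\psi=-\frac{1}{2d}\av{G_1\left[\frac{d+(d-4)^2}{D}-\frac{2z}{D^2}\right]},
\qquad
\beta'_\psi=\frac{d-4}{2d}\av{G_1\left[\frac{d+1}{D}-\frac{2z}{D^2}\right]}.
\label{betapsi}
\end{equation}
The loop may also enclose the Yukawa vertex, in which case the external
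momenta can be set to zero. Absorption by $H$ then gives
$\sigma^{\rho\nu}q_\rho q_\nu=0$. Absorption by $\chi$ gives the dipole
$\beta_\chi\,y\,\bar\chi\,t^b_\chi H^\dagger C^{c\dagger}C^b\sigma V^c\psi$
directly, with
\begin{equation}
\beta_\chi=-\frac{(d-4)(d-1)}{2d}\av{\frac{G_1}{D}}.
\label{betachi}
\end{equation}

{\it (3) The other vertex carries the background field and lies outside
the loop.} If the line ends on $\chi$ or $H$, the loop is a
$\bar\Psi H\chi$ vertex. Chirality requires one derivative in this vertex
and another in the $\Psi$ propagator, so the result has dimension eight.
Otherwise the loop is a mixing term $\bar\Psi\,\Pi\,\psi$. The line ends on
$\Psi$, through $t_\Psi$ or $K$, or on $\psi$:
\begin{align*}
\Pi={}&t^b_\Psi C^b\av{\frac{G_1}{D_l}\gamma^\nu(\slashed l+M)
(\gamma_\nu\slashed q-q_\nu)}
+K^bC^b\av{\frac{G_K}{D_l}\Gamma(q,q;\slashed l+M)}\\
&+C^bt^b\av{\frac{G_1}{l^2}(\slashed q\gamma^\nu-q^\nu)\slashed l\gamma_\nu}.
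\end{align*}
Write $\Pi=\Pi_0+\Pi_1\slashed p+\cdots$. Exchange of $\Psi$ adds
$\frac12C^{c\dagger}\Theta$ to $B^c$, where $M^2\Theta=\Pi_0+M\Pi_1$, or
\begin{equation}
\Theta=\frac{d-1}{M^2}\left\{t^b_\Psi C^b
\av{G_1\Big(1+\frac zD+\frac{2M^2z}{dD^2}\Big)}
+\frac{2M}{d}K^bC^b\av{G_K\Big(\frac{(d-2)z}{D}+\frac{z^2}{D^2}\Big)}\right\}.
\label{Theta}
\end{equation}

With the form factors, all these integrals converge in $d=4$, in both the
ultraviolet and the infrared. Hence $\beta'_\psi=\beta_\chi=0$. The Wick
rotation gives $16\pi^2\av{F(z)}=-M^4\int_0^\infty dx\,xF(-M^2x)$, and
$z/D=u$. Let
\[
I_j=\int_0^\infty\!dx\,h^2u^j(1-u),\qquad
J_j=\int_0^\infty\!dx\,h\,u^j(1-u).
\]
After integrating $G'$ by parts, we find
\begin{gather*}
16\pi^2(\alpha,\ \beta_M,\ \beta_A,\ \beta_\psi)=
\big(4I_2-3I_3,\ -\tfrac14I_2,\ \tfrac32I_1-I_2,\ \tfrac12J_0-\tfrac14J_1\big),\\
16\pi^2\Theta=t^b_\Psi C^b\Big[3\!\int\!dx\,h(1+u)-\tfrac32J_1\Big]
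+\tfrac32MK^bC^b\!\int\!dx\,hh_Ku(2+u).
\end{gather*}
The sum of the three classes is
\[
B^c=-\tfrac14\alpha\,C^{b\dagger}C^bt^c
+\beta_MC^{b\dagger}(t^c_\Psi+2MK^c)C^b+\beta_AA^c
+\beta_\psi t^bC^{c\dagger}C^b+\tfrac12C^{c\dagger}\Theta .
\]
By Eq.~(\ref{group}) this is Eq.~(\ref{master}), with
\begin{gather*}
R_0=\tfrac14(5I_2-3I_3),\qquad R_1=\tfrac14I_2,\qquad
\Phi_0=\tfrac32I_1-\tfrac34I_2-\tfrac12J_0+\tfrac14J_1,\\
N_0=\tfrac32\!\int\!dx\,h(1+u)+\tfrac12J_0-J_1,\qquad
N_1=\tfrac38\!\int\!dx\,hh_Ku(2+u).
\end{gather*}
These are the integrals of Eq.~(\ref{NRP}).

\section{Comparison with Earlier Calculations}
\label{app:dr}

Set $h=h_K=1$ and $d=4-2\epsilon$. Following Refs.~\cite{gn,hisz},
identify $\Gamma(\epsilon)(4\pi\mu^2/M^2)^\epsilon+1$ with
$L=\ln(\Lambda^2/M^2)$, and the pole at $d=2$ with
$\lambda=\Lambda^2/M^2$. Then $I_j=J_j=L-\sum_{i=1}^j1/i$, and
Eqs.~(\ref{alpha})--(\ref{Theta}) become
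\begin{gather*}
16\pi^2(\alpha,\ \beta_M,\ \beta_A)=
\big(L-\tfrac{11}{6},\ \tfrac38-\tfrac14L,\ \tfrac12L-1\big),\\
16\pi^2(\beta_\psi,\ \beta'_\psi,\ \beta_\chi)=
\big(\tfrac14L+\tfrac18,\ \tfrac34,\ -\tfrac34\big),\\
64\pi^2\Theta=t^b_\Psi C^b\,(15-18L+8\lambda)+MK^bC^b\,(22-24L+4\lambda).
\end{gather*}
For the doublet with $f_1=f_2=f$ and $\Lambda=M$, including now
$\beta'_\psi$ and $\beta_\chi$,
\[
16\pi^2b_1=w_1\big(\tfrac{37}{12}+2k\big)+w_2\big(\tfrac{55}{12}+2k\big),
\qquad
16\pi^2b_2=w_1\big(\tfrac{37}{12}+2k\big)+w_2\big(\tfrac{19}{12}+\tfrac32k\big).
\]
Equation~(\ref{left}) then gives
\begin{align*}
a^\gamma&=\frac{e^2f^2m^2}{192\pi^2M^2}\,
\frac{37+74c_W^2+(24+39c_W^2)k}{s_W^2c_W^2},\\
a^Z&=-\frac{e^2f^2m^2}{384\pi^2M^2}\,
\frac{37+54c_W^2-148c_W^4+(24-78c_W^4)k}{s_W^3c_W^3}.
\end{align*}
These are exactly the results of Ref.~\cite{gn}, which were obtained in
the broken phase and in the unitary gauge. The difference from
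Eq.~(\ref{band}) thus lies entirely in the regularization. In particular,
the quadratic term of Eq.~(\ref{Theta}) is evaluated there at $d=2$, where
the factor $d-1$ equals one instead of three.

We can also compare with Ref.~\cite{rakshit}, for $f_2=k=0$, $M=400$ GeV,
and a dipole form factor of scale 1 TeV. In this case $N-2R\simeq16.3$,
and $\delta a_\mu=m_\mu^2w(N-2R)/8\pi^2\simeq
5.7\times10^{-4}\,(f_1g'\,\text{GeV}/\Lambda)^2$. The coefficient quoted
there is $5.8\times10^{-4}$.

\section{Proof of the Inequalities}
\label{app:ineq}

We show that, under Eq.~(\ref{hyp}), the four functions
\[
n+12r,\qquad n-12r,\qquad n-r+4\phi,\qquad n-r-13\phi
\]
are non--negative at every $x$. Each is linear in $k$, with slope
$\frac38h_Ku(2+u)+\frac c4hu^2(1-u)$, where $c=12,-12,3,-14$ respectively.
Since $h\le h_K$, the slope is at least $\frac18h_Ku(28u^2-25u+6)$. This
quadratic has no real root, so the slope is non--negative and it is enough
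to take $k=-8/3$. There, using $h_K\le1$,
\[
n\ge2(1-u),\qquad r=\tfrac1{12}(1-u)\,hu^2(7-9u),\qquad
4\phi=(1-u)\big[u-2+hu(6-\tfrac{17}{3}u)\big].
\]
On $[0,1]$ we have $|u^2(7-9u)|\le2$. Hence $|r|\le\frac16(1-u)$, which
settles the first two functions. For the third,
\[
n-r+4\phi\ge u(1-u)\big[1+\tfrac14h(24-25u+3u^2)\big]\ge0 .
\]
For the fourth, $4\phi/(1-u)\le-2+7u-\frac{17}{3}u^2\le\frac{11}{68}$, so
that
\[
n-r-13\phi\ge(1-u)\big(2-\tfrac16-\tfrac{143}{272}\big)\ge0 .
\]
Multiplying by $h\ge0$ and integrating gives Eq.~(\ref{ineq}). The strict
inequality $N>0$ follows from $n\ge2(1-u)$ and $h(0)=1$.

Finally, let $k<-8/3$ and $f_1=f_2$, and take $h=h_K=\theta(x_0-x)$. The
moment $a^\gamma$ is a positive multiple of $2(N-R)+4\Phi/(3+t_W^2)$. For
small $x_0$, $N-R\simeq2x_0$ and $\Phi\simeq-x_0/2$, so $a^\gamma>0$. For
large $x_0$, $N\simeq(3+\frac98k)x_0<0$, while $R$ and $\Phi$ grow at most
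logarithmically, so $a^\gamma<0$. Thus $a^\gamma$ has a zero, and there
$a^Z\propto\Phi$ by Eq.~(\ref{sum}). With $u_0=x_0/(1+x_0)$,
\begin{align*}
4\Phi&=\int_0^{u_0}\!du\,\frac{-2+7u-(3-k)u^2}{1-u}
\le\int_0^{u_0}\!du\left[\frac{17u-4}{3}-\frac{2}{3(1-u)}\right]\\
&\le u_0\Big(-2+\tfrac52u_0-\tfrac29u_0^2-\tfrac16u_0^3-\tfrac2{15}u_0^4\Big)
\le-\frac{u_0}{45}.
\end{align*}
We used $1/(1-u)\ge1+u+\cdots+u^4$, and the fact that the last polynomial
increases on $[0,1]$. The sign change of $a^\gamma$ and the inequality
$\Phi<0$ are both strict on a compact interval of $x_0$, so they persist
when the step is slightly smoothed. This gives a smooth form factor with
$a^\gamma=0$ and $a^Z\neq0$.

\end{document}
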